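\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rb}{{\bar\rho}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Bounded functions on the eigencurve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ring of analytic functions bounded by $1$ on the non-ordinary eigencurve of a residual representation which is reducible and very generic at $p$ and has multiplicity one. It is the ring of power series in $U_p$ over the prime-to-$p$ Hecke algebra. For the curve attached to Ramanujan's $\Delta$ at $p=17$, this is a power series ring in four variables over $\Z_p$. The proof applies a bounded function termwise to the spectral expansion of a $\Lambda$-adic form, and then uses the ghost theorem to continue the resulting series from the boundary of weight space to its centre.
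\end{abstract}

\subjclass[2010]{Primary: 11F33}
\keywords{Eigencurve, $p$-adic Hecke algebras, bounded rigid analytic functions.}
\maketitle

\section{Introduction}

Fix a prime $p\geq 11$. The subject of this paper is the ring of bounded analytic functions on the $p$-adic eigencurve. Hecke operators and traces of families of Galois representations take their values in this ring, and one would like to know whether it contains anything besides limits of Hecke operators.

\subsection{Main Result}
Let $N$ be prime to $p$, let $L$ be a finite extension of $\Q_p$ with integers $\cO_L$, and let $v$ be the valuation with $v(p)=1$. Let $\rb$ be an absolutely irreducible two-dimensional representation of $G_\Q$ over the residue field of $L$ which arises from a cusp form of level $\Gamma_0(N)$. The weights in which it arises lie in one class modulo $p-1$. Let $\cW$ be the corresponding disc in weight space and let $\Lambda=\cO_L[[w]]$ be its Iwasawa algebra. Let $\cC$ be the $\rb$-part of the eigencurve of tame level $\Gamma_0(N)$, formed with all the operators $T_n$ \cite{CM98}, \cite{Bu07}. Write $U=U_p$. Then $\cC$ is the disjoint union of its ordinary part and the part $\cC_+$ on which $v(U)>0$. For a rigid space $X$ over $L$, set
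$$\cO^0(X)=\{f\in\cO(X): |f(x)|\leq 1\text{ for all }x\in X\}.$$

The ordinary part is finite over $\cW$ by Hida theory, so its bounded functions are governed by a finite $\Lambda$-algebra. The curve $\cC_+$ has infinite degree over $\cW$. A good deal is now known about its geometry, through the properness theorem of Diao--Liu \cite{DL16}, the work of Liu--Wan--Xiao over the boundary of $\cW$ \cite{LWX17}, and the proof of the ghost conjecture of Bergdall--Pollack \cite{BP19} in the very generic case by Liu--Truong--Xiao--Zhao \cite{LTXZ2} (see \cite{Wa26} for non-generic cases). As for its functions, $\cO^0$ of a reduced eigenvariety is compact \cite[\S 7.2]{BC09}. As far as we know, this ring has not been determined for any non-ordinary component, nor even shown to be noetherian. The analogous problem for the character variety of a $p$-adic field is a question of Schneider, for which see \cite{AB}, \cite{BSS26}.

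We work under two hypotheses. Let $\omega$ be the mod $p$ cyclotomic character. There is a positive integer $m(\rb)$, the multiplicity of \cite{LTXZ2}, such that
\begin{equation}\label{dim}
\dim S_k(\Gamma_0(N))_\rb=\frac{2k}{p^2-1}\,m(\rb)+O(1)
\end{equation}
for $k$ in our class. We assume throughout:
\begin{itemize}
\item[(H1)] $\rb|_{G_{\Q_p}}$ is reducible, with characters $\omega^{a+b+1}$ and $\omega^b$ on inertia, where $2\leq a\leq p-5$;
\item[(H2)] $m(\rb)=1$.
\end{itemize}
For example, both hold if $\rb$ is non-split at $p$ and comes from an ordinary newform of weight $4\leq k\leq p-3$ which spans $S_k(\Gamma_0(N))_\rb$.

Let $\T$ be the closed $\Lambda$-subalgebra of $\prod_k\operatorname{End}S_k(\Gamma_0(N),\cO_L)_\rb$ generated by the $T_n$ with $p\nmid n$. It is a compact noetherian ring. Our main theorem is the following.

\begin{theorem}\label{main}
Assume \emph{(H1)} and \emph{(H2)}. Then the map sending $X$ to $U$ is an isomorphism of topological rings
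$$\T[[X]]\xrightarrow{\ \sim\ }\cO^0(\cC_+).$$
In particular, every function bounded by $1$ on $\cC_+$ is a limit of Hecke operators, and $\cO^0(\cC_+)$ is noetherian.
\end{theorem}

The ring $\T$ has Krull dimension at least $4$, by the infinite fern of Gouv\^ea--Mazur \cite{GM98}. So the theorem says that a bounded function on the \emph{curve} $\cC_+$ extends uniquely to a bounded function on a rigid space of dimension at least $4$. Since representations of compact groups have integral traces, we obtain the first part of the following corollary.

\begin{cor}\label{cor}
\begin{enumerate}
\item Every continuous pseudo-character of a profinite group with values in $\cO(\cC_+)$, of any dimension, takes its values in $\T[[U]]$.
\item Let $N=1$ and let $\rb$ be attached to $\Delta\in S_{12}(\mathrm{SL}_2(\Z))$. Suppose that $p\geq 17$, that $p\neq 691$, that $\Delta$ is ordinary at $p$, and that $\rb$ is non-split at $p$. Then
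$$\cO^0(\cC_+)\simeq\Z_p[[X_1,X_2,X_3,X_4]].$$
\end{enumerate}
\end{cor}

In the second part we have $a=10$ and $m(\rb)=1$. The universal deformation ring is a power series ring in three variables \cite{We04}, and it surjects onto $\T$, so it equals $\T$ for reasons of dimension. The primes $17$ and $19$ qualify, since a splitting would produce a level one cusp form of weight $p-11$ \cite{Gr90}.

We use (H2) to know that the slopes of $U$ near the boundary of $\cW$ are distinct. We do not know whether the theorem is true without it.

\subsection{Proof of Theorem~\ref{main}}
The Hecke algebra is dual to the space of $\Lambda$-adic cusp forms, by the pairing $(t,g)\mapsto a_1(tg)$. To show that a function $f\in\cO^0(\cC_+)$ lies in the Hecke algebra, we therefore try to construct a $\Lambda$-valued functional from $f$.

Let $B$ be the Banach space of $\frac18$-overconvergent cusp forms of a fixed weight $\kappa$, and let $\E\in\Lambda[[q]]$ be the Eisenstein family (see Section~\ref{basics}). For $h\in B$, the product $\E h$ is a family of overconvergent forms over $\cW$. Set
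$$\cW_0=\{w\in\cW: v(w-z)\leq 1\text{ for all }z\in p\Z_p\}.$$
This is $\cW$ with $p$ open discs removed; these discs contain all the integer weights. Over $w\in\cW_0$ the points $x$ of $\cC_+$ have distinct slopes. Let $c_x(h)$ be the coefficient of the normalized eigenform $g_x$ in the spectral expansion of $\E h$, and consider the series
\begin{equation}\label{series}
\varphi_h(w)=\sum_{x\in\cC_+,\ x\mapsto w}f(x)\,U(x)^M c_x(h).
\end{equation}
Spectral expansions were introduced by Gouv\^ea--Mazur \cite{GM95}, and Loeffler proved their convergence in a case with $p=2$ \cite{Lo07}. The factor $U^M$ makes convergence easier, and will be removed at the end. We prove the following three-part proposition.

\begin{prop}\label{key}
There is an integer $M$ such that the following hold for all $f\in\cO^0(\cC_+)$ and all $h\in B$ with integral $q$-expansion.
\begin{enumerate}
\item Near the boundary: the series \eqref{series} converges to an analytic function on $\cW_0$, and $v(\varphi_h(w))\geq -C_h v(w)$ there, for a constant $C_h$.
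\item At the centre: $\varphi_h$ extends to an element of $\Lambda$. If $\E h$ specializes in an integer weight $k$ to $g_x$, with $x\in\cC_+$, then the value of $\varphi_h$ in weight $k$ is $f(x)U(x)^M$.
\item At infinite slope: let $A$ be the image of $\T[[X]]$ in $\cO^0(\cC_+)$. If the image of $t\in\T$ lies in $UA$, then $t=0$.
\end{enumerate}
\end{prop}

The first two parts give $U^M\cO^0(\cC_+)\subset A$. Applying this to the powers of $f$ and using the third part gives the theorem.

Most of the work is in the second part. It needs a lower bound for $v(c_x(h))$ which is linear in the slope of $x$. Now $c_x(h)$ is a quotient of two quantities whose valuations are quadratic in the slope, so the leading terms must cancel exactly. We bound the numerator in integer weights by Wan's method, and carry the bound to other weights by Newton interpolation in $\Lambda$. The ghost theorem gives the valuation of the denominator, except for differences of eigenvalues of equal slope. We control these by a Harnack inequality.

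The paper is arranged as follows. Section~\ref{basics} sets up notation and quotes the results we use. Section~\ref{comb} contains some combinatorial lemmas on the ghost series, and Section~\ref{val} the estimates just described. The three parts of Proposition~\ref{key} are proved in Sections~\ref{boundary}, \ref{centre} and \ref{infinite}, the last of which ends with the deduction of Theorem~\ref{main}.

\section{Basics}\label{basics}

Points of rigid spaces are $\mathbb C_p$-points, and we extend scalars when convenient. The letter $C$ and all implied constants depend only on $p$, $N$ and $\rb$.

\subsection{The ghost theorem}
The weight $k$ has coordinate $w_k=\exp(p(k-2))-1$. The ghost series is built from two sequences $d_k^{\rm Iw}$ and $d_k^{\rm ur}$, which are computed in \cite[\S4]{LTXZ1}. We need the following consequences of the formulas there. For each $j\geq 1$ there is exactly one weight $k_j$ in our class with $d^{\rm Iw}_{k_j}=2j$, and $k_{j+1}=k_j+p-1$. The sequence $l_j=d^{\rm ur}_{k_j}$ satisfies $0\leq l_j\leq j$, and it increases by one at intervals which are alternately $a+2$ and $p-1-a$. So by (H1),
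\begin{equation}\label{lj}
l_j=\frac{2j}{p+1}+O(1),\quad\text{and $l_j$ takes each positive value between $4$ and $p-3$ times.}
\end{equation}
Put $z_j=w_{k_j}$ and $d_j(w)=v(w-z_j)$. The $z_j$ are dense in $p\Z_p$, and $v(z_j-z_{j'})=1+v(j-j')$. For $m\geq 0$, define
$$\mu_m(j)=\max\bigl(0,\min(m-l_j,\ 2j-l_j-m)\bigr),\qquad y_m(w)=\sum_{j\geq1}\mu_m(j)\,d_j(w).$$
Thus $y_m(w)$ is the valuation of the $m$-th ghost coefficient $\prod_j(w-z_j)^{\mu_m(j)}$. For $m\geq1$, and when the terms are finite, we have
\begin{equation}\label{second}
y_{m+1}-2y_m+y_{m-1}=\sum_{l_j=m}d_j+\sum_{2j-l_j=m}d_j-2d_m.
\end{equation}
Let $s_1(w)\leq s_2(w)\leq\cdots$ be the slopes of the lower convex hull of the points $(m,y_m(w))$. Let $F(w,T)\in\Lambda[[T]]$ be the characteristic series of $U$ on the $\rb$-part of the overconvergent cusp forms.

\begin{theorem}[{\cite[Theorem 1.3]{LTXZ2}}]\label{ghost}
Assume \emph{(H1)} and \emph{(H2)}. For every $w\in\cW$, the positive slopes of $F(w,T)$, counted with multiplicity, are the positive $s_i(w)$.
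\end{theorem}

We label the non-unit eigenvalues $\lambda_i=\lambda_i(w)$ of $U$ so that $v(\lambda_i)=s_i(w)$. We say that $\nu\geq1$ is a \emph{break} at $w$ if $s_{\nu+1}(w)-s_\nu(w)\geq\frac12\min(1,v(w))$.

\subsection{Overconvergent forms}
Let $\kappa=k_2$ and $H=E_{p-1}$. For rational $0\leq r<1$, let $B_r$ be the space of cusp forms of weight $\kappa$ and level $\Gamma_0(N)$ on the locus $v(H)\leq r$, with the supremum norm $\|\cdot\|_r$. We set $B=B_{1/8}$ and $\|\cdot\|=\|\cdot\|_{1/8}$. Note that $\frac18>\frac1{p+1}$.

Write $S_{(u)}=S_{\kappa+(p-1)u}(\Gamma_0(N),\cO_L)$ for $u\geq0$, and $S_{(-1)}=0$. Choose a basis of a complement of $HS_{(u-1)}$ in $S_{(u)}$. As $g$ runs over these bases, the forms $g/H^u$ are an orthogonal basis of every $B_r$, with $\|g/H^u\|_r=p^{ru}$. Their $q$-expansions are integral, and are linearly independent modulo the maximal ideal \cite[\S\S2.6--2.7]{Ka73}. We call this a Katz basis. It shows that $\log\|h\|_r$ is a convex function of $r$.

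For $j\geq0$, we identify forms of weight $\kappa+(p-1)j$ with forms of weight $\kappa$ by dividing by $H^j$. The Hecke operator at a prime $\ell\nmid N$ then becomes
\begin{equation}\label{hecke}
h\longmapsto\frac1\ell\sum_\pi\Bigl(\frac{\pi^*H}{H}\Bigr)^j\pi^*h.
\end{equation}
Here $\pi$ runs over the isogenies of degree $\ell$, with the canonical one omitted if $\ell=p$. If $\ell\neq p$, then $\pi^*H/H\equiv1\bmod p^{1-r}$, since $H$ lifts the Hasse invariant. If $\ell=p$, then $|\pi^*H/H|=1$, and by the theory of the canonical subgroup
\begin{equation}\label{Unorm}
\|Uh\|_{pr}\leq p\,\|h\|_r\qquad\text{for }0<r<\tfrac1{p+1}\text{ and all }j\geq0;
\end{equation}
see \cite[\S3]{Ka73}, \cite[\S2]{Wa98}. The convexity and \eqref{Unorm} hold equally for functions, that is, with weight $0$ in place of $\kappa$ and without cuspidality.

Let $\E\in1+q\Lambda[[q]]$ be the Eisenstein family of \cite[\S2.2]{CM98}, with the weight shifted by $\kappa$. Its specialization $\E_k$ at $k=\kappa+(p-1)j$ is the ordinary Eisenstein series of weight $(p-1)j$ and level $p$ with constant term $1$. Families of overconvergent cusp forms over affinoids of $\cW$ are the products of $\E$ with families of overconvergent cusp forms of weight $\kappa$.

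There are finitely many mod $p$ eigensystems of level $N$. Choose an integral polynomial $\eta$ in the $T_\ell$, $\ell\nmid Np$, which takes the value $1$ on $\rb$ and $0$ on the others. Then $e=\lim\eta^{m!}$ is the projection onto the $\rb$-part. It preserves integrality of $q$-expansions.

\subsection{The eigencurve}\label{eigen}
Every irreducible component of $\cC_+$ has Zariski open image in $\cW$, and the $p$-stabilizations of eigenforms of level $\Gamma_0(N)$ are Zariski dense \cite{CM98}, \cite{Bu07}. The eigenvalues $\lambda_i$ are distinct over $\cW_0$, by Lemma~\ref{halo} below. So $\cC_+$ is generically reduced, and hence reduced, being locally torsion-free over $\cW$. The ring $\cO^0(\cC_+)$ is therefore compact for uniform convergence on affinoids \cite[Lemma 7.2.11]{BC09}.

Consider the closure of the prime-to-$p$ Hecke algebra in the compact ring $\T\times\cO^0(\cC_+)$. It surjects onto $\T$, and it injects into $\T$ by the density just quoted. So it is the graph of a continuous map $\T\to\cO^0(\cC_+)$. As $U$ is topologically nilpotent on $\cC_+$, we obtain the map in Theorem~\ref{main}. Its image $A$ is compact.

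For $h\in B$, define
$$P_h(w,T)=F(w,T)\sum_{i\geq0}a_{p^i}(e\E h)\,T^i=\sum_{m\geq0}P_{h,m}(w)\,T^m.$$
If $h$ has integral $q$-expansion, then $P_{h,m}\in\Lambda$. In each weight, $P_h$ is the coefficient $a_1$ of the Fredholm resolvent $F(T)(1-TU)^{-1}$ applied to $e\E h$, so it is entire in $T$ \cite[\S6]{Se62}. If $\lambda_i(w)$ is a simple eigenvalue, then it determines a point $x_i\in\cC_+$ over $w$. The component of $\E h$ along $g_{x_i}$ is $c_ig_{x_i}$, where
\begin{equation}\label{ci}
c_i=c_{x_i}(h)=\frac{P_h(w,\lambda_i^{-1})}{\prod_{\lambda\neq\lambda_i}(1-\lambda/\lambda_i)}.
\end{equation}
The product is over the other reciprocal roots of $F(w,T)$, with multiplicity.

Suppose that $\nu$ is a break at every point of an affinoid $Y\subset\cW$. Apply Coleman's Riesz theory \cite[\S A4]{Co97} locally on $Y$. The eigenvalues of slope at most $s_\nu$ are the reciprocal roots of a polynomial factor of $F$ over $\cO(Y)$, and there is a Hecke equivariant projection $\operatorname{pr}_\nu$ onto the corresponding module of forms. Functions on $\cC$ act on this module. Given $f\in\cO^0(\cC_+)$, which we extend by zero to $\cC$, we obtain an analytic function
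\begin{equation}\label{partial}
\varphi_{h,\nu}=a_1\bigl(fU^M\operatorname{pr}_\nu(e\E h)\bigr)\in\cO(Y).
\end{equation}
A simple eigenvalue $\lambda_i(w)$ with $i\leq\nu$ contributes $f(x_i)\lambda_i^Mc_i$ to its value at $w$. So $\varphi_{h,\nu}$ continues a partial sum of \eqref{series}.

\subsection{Discs}
By a \emph{disc of depth $t$}, for an integer $t\geq1$, we mean a set $D=\{w:v(w-z)\geq t\}$ with $z\in p\Z_p$. There is one disc of depth $1$, which we call $D_1$. We write $v_D$ for the Gauss valuation of $D$, and put $d_j(D)=\min(t,v(z-z_j))$. For $0\leq i<t$, the $j$ with $d_j(D)>i$ form one class modulo $p^i$.

A statement holds for \emph{generic} $w\in D$ if it holds outside finitely many residue classes of $D$. We always exclude the $p$ classes which meet $p\Z_p$, so that $d_j(w)=d_j(D)$ for all $j$. Finally, we quote a theorem of Bartenwerfer and van der Put.

\begin{theorem}[\cite{Ba82}, \cite{vdP82}]\label{H1}
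On a closed disc, the sheaf of analytic functions of absolute value less than a given constant has vanishing $H^1$.
\end{theorem}

\section{Combinatorial Lemmas}\label{comb}

In this section we prove four lemmas on the numbers $y_m(w)$. The first describes the slopes over $\cW_0$ and is contained in \cite[\S4]{LTXZ1}.

\begin{lemma}\label{halo}
There are integers $\sigma_i\geq0$, with $2\leq\sigma_{i+1}-\sigma_i\leq p$, such that $s_i(w)=\sigma_iv(w)$ for all $w\in\cW_0$.
\end{lemma}

\begin{proof}
On $\cW_0$ we have $d_j(w)=v(w)$ for all $j$. Apply \eqref{lj} and \eqref{second}, noting that $2j-l_j$ is strictly increasing.
\end{proof}

The second lemma is a crude form of the vertex criterion \cite[Theorem 5.19]{LTXZ1}. It is used in Lemma~\ref{separation} and Proposition~\ref{propcentre}.

\begin{lemma}\label{break}
Let $\nu\geq1$, and let $J$ be such that $\mu_\nu(j)=0$ for $j>J$. If
$$d_j(w)\leq1+\tfrac34(1+|j-\nu|)\qquad\text{for all }j\leq J,$$
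then $\nu$ is a break at $w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{halo} we may assume that $v(w)\geq1$, so that all $d_j\geq1$. Replace $d_j$ by $1$ for $j>J$. This leaves $y_\nu$ unchanged and does not increase the other $y_m$, so it suffices to treat the modified sequence.

Let $I$ be an interval of positive integers containing $\nu$, and choose $j_0\in I$ with $d_{j_0}$ maximal. Then $d_{j_0}-1\leq\frac34|I|$. For the other $j\in I$, the ultrametric inequality gives $d_j-1\leq v(j-j_0)$. Since $v(m!)\leq m/(p-1)\leq m/10$, we get
$$\sum_{j\in I}(d_j-1)\leq\tfrac34|I|+\tfrac1{10}(|I|-1).$$
By \eqref{lj} and \eqref{second}, the second difference of $y$ at $j$ is at least $4-2d_j$. The sum of the second differences over $I$ is thus at least $\frac12|I|-\frac15(|I|-1)\geq\frac12$. This says that every increment $y_m-y_{m-1}$ with $m>\nu$ exceeds every increment with $m\leq\nu$ by at least $\frac12$.
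\end{proof}

Call $\nu\geq1$ \emph{good} for a disc $D$ if $d_j(D)\leq1+\frac12|j-\nu|$ for all $j$. By Lemma~\ref{break}, a good $\nu$ is a break at every $w$ such that $d_j(w)\leq d_j(D)$ for all $j$.

\begin{lemma}\label{good}
If $D$ has depth $t$, then among any $4t^2$ consecutive positive integers there is one which is good for $D$.
\end{lemma}

\begin{proof}
If $\nu$ is not good, then $|j-\nu|<2i$ for some $j$ with $d_j(D)=i+1$, where $1\leq i<t$. For a given $i$, this confines $\nu$ to at most $4i$ classes modulo $p^i$. So among $R=4t^2$ consecutive integers, the number which are not good is at most
$$\sum_{1\leq i<t}4i\,(Rp^{-i}+1)\leq0.44R+2t^2<R.\qedhere$$
\end{proof}

The last lemma computes the leading term of $y_m$. Set
$$\beta_t=(1-p^{-t})\,\frac{p-1}{4},$$
and note that $\beta_t>2$.

\begin{lemma}\label{growth}
If $D$ has depth $t$, then $\sum_j\mu_m(j)d_j(D)=\beta_tm^2+O(m+p^t)$.
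\end{lemma}

\begin{proof}
We may assume $m\geq1$. Consider the tent function
$$\mu(x)=\max\Bigl(0,\min\Bigl(m-\frac{2x}{p+1},\ \frac{2px}{p+1}-m\Bigr)\Bigr),\qquad\int\mu=\frac{(p-1)^2m^2}{4p}.$$
By \eqref{lj}, $\mu_m(j)=\mu(j)+O(1)$, and both vanish for $j>Cm$. The derivative of $\mu$ has total variation $O(1)$. By the trapezoidal rule, the sum of $\mu_m(j)$ over a class modulo $p^i$ is therefore
$$p^{-i}\int\mu+O(p^i)+O(mp^{-i}+1).$$
Now sum over the classes $\{j:d_j(D)>i\}$, for $0\leq i<t$.
\end{proof}

\section{Valuation Lemmas}\label{val}

We now estimate the numerator and the denominator of \eqref{ci}. The first lemma shows that multiplication by $\E$ does not change norms in integer weights.

\begin{lemma}\label{eis}
Let $k=\kappa+(p-1)j$ with $j\geq0$, and let $\epsilon=\E_k/H^j$. Then $\|\epsilon-1\|_{1/8}<1$.
\end{lemma}

\begin{proof}
Both $\E_k$ and $H$ have $q$-expansion congruent to $1$ modulo $p$. So $\|\epsilon\|_0=1$ and $\|\epsilon-1\|_0\leq p^{-1}$. Since $\E_k$ is classical of level $p$, the norm $\|\epsilon\|_{1/2}$ is finite. Since $U\E_k=\E_k$, inequality \eqref{Unorm} and convexity give
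$$\|\epsilon\|_{1/2}\leq p\,\|\epsilon\|_{1/(2p)}\leq p\,\|\epsilon\|_{1/2}^{1/p}.$$
Hence $\|\epsilon-1\|_{1/2}\leq p^2$. By convexity again, $\|\epsilon-1\|_{1/8}\leq p^{-3/4}p^{2/4}<1$.
\end{proof}

The next lemma is Wan's estimate \cite[\S3]{Wa98}, carried out on the $\rb$-part and applied to the resolvent.

\begin{lemma}\label{wan}
If $h\in B$ and $\|h\|\leq1$, then $v(P_{h,m}(z_j))\geq\frac{p-1}4m^2-Cm$ for all $j\geq2$ and $m\geq0$.
\end{lemma}

\begin{proof}
Multiplication by $H$ is Hecke equivariant modulo $p$. So we may choose the Katz basis $g/H^u$ with each $g$ in $eS_{(u)}$ or in $(1-e)S_{(u)}$. List the elements of the first kind as $g_i/H^{u_i}$, with $u_1\leq u_2\leq\cdots$. By \eqref{dim} and (H2), $eS_{(u)}$ has rank $2u/(p+1)+O(1)$. Hence
$$u_i\geq\tfrac{p+1}2\,i-C.$$

Let the Hecke operators act on $B_r$ in weight $k_j$, as in \eqref{hecke}, where $0<r<1$. After adjoining $p^r$ to $L$, the reduction of the unit ball of $B_r$ is the direct sum of the reductions of the modules $S_{(u)}/HS_{(u-1)}$. As $\pi^*H/H\equiv1\bmod p^{1-r}$, the operator $\eta$ acts on this sum through its usual action on each summand. The summands have bounded dimension, so a power of $\eta^2-\eta$ has norm less than $1$. Thus $\eta^{m!}\to e$ in operator norm, and $e$ reduces to the projection onto the span of the $p^{ru_i}g_i/H^{u_i}$. It follows that the vectors $p^{ru_i}e(g_i/H^{u_i})$ form an orthonormal basis of $eB_r$.

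Take $r<\frac1{p+1}$, and compare these bases for $r$ and $pr$. By \eqref{Unorm}, the entries in the $i$-th row of the matrix of $U$ on $eB_r$ have valuation at least $(p-1)ru_i-1$. The coefficient of $T^m$ in the Fredholm resolvent has norm at most the product of the $m$ largest row norms \cite[\S6, Lemme 3]{Se62}. The functional $a_1$ has norm at most $1$, and so does the vector $e\E_{k_j}h$, by Lemma~\ref{eis}. Therefore
$$v(P_{h,m}(z_j))\geq\sum_{i=1}^m\bigl((p-1)ru_i-1\bigr).$$
Letting $r\to\frac1{p+1}$ proves the lemma.
\end{proof}

We pass to other weights by Newton interpolation, as in \cite{Am64}. The leading coefficient obtained is exactly the one in Lemma~\ref{growth}.

\begin{lemma}\label{numerator}
If $h\in B$, $\|h\|\leq1$ and $D$ has depth $t$, then $v_D(P_{h,m})\geq\beta_tm^2-Cm-t$.
\end{lemma}

\begin{proof}
Let $P\in\Lambda$, and suppose that $v(P(z_j))\geq R$ for all $j\geq2$. By Lemma~\ref{wan}, it suffices to show that $v_D(P)\geq(1-p^{-t})R-t$.

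Repeated division in $\Lambda$ gives $P=\sum_{i\geq0}\alpha_iQ_i$, where $Q_i=\prod_{j=2}^{i+1}(w-z_j)$ and $\alpha_i\in\cO_L$. The coefficient $\alpha_i$ is the divided difference of $P$ at $z_2,\dots,z_{i+2}$. The denominators in Lagrange's formula for it have valuation at most $i+v(i!)\leq\frac{p}{p-1}i$. So
$$v(\alpha_i)\geq\max\Bigl(0,R-\frac{p}{p-1}i\Bigr)\geq(1-p^{-t})\Bigl(R-\frac{p}{p-1}i\Bigr).$$
On the other hand,
$$v_D(Q_i)=\sum_{j=2}^{i+1}d_j(D)\geq\sum_{0\leq u<t}\Bigl\lfloor\frac i{p^u}\Bigr\rfloor\geq(1-p^{-t})\frac{p}{p-1}i-t.$$
Adding the two inequalities finishes the proof.
\end{proof}

We turn to the denominator. Eigenvalues of the same slope as $\lambda_i$ contribute
$$\theta_i(w)=\sum_{i'\neq i,\ s_{i'}=s_i}v(1-\lambda_{i'}/\lambda_i)\in[0,\infty]$$
to its valuation, and Theorem~\ref{ghost} says nothing directly about this number.

For a large integer $n$, let $J$ be the least integer such that $l_j\geq9pn$ for all $j>J$. Let $\tau$ be the least integer with $p^{\tau-1}>J$. Then $J$ and $p^\tau$ are $O(n)$, and $\mu_\nu(j)=0$ whenever $\nu\leq9pn$ and $j>J$. The following lemma is used in Proposition~\ref{terms}. Its proof is a Harnack argument on a tree of discs; see \cite{BR10} for the background.

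\begin{lemma}\label{separation}
Let $n$ be sufficiently large, let $D$ be a disc of depth $t_0\leq\tau$, and let $n<i\leq8pn$. Then $\theta_i(w)\leq n$ for generic $w\in D$. In particular, $\lambda_i(w)$ is simple.
\end{lemma}

\begin{proof}
By Lemma~\ref{good}, there are integers $\nu_1<i\leq\nu_2$ which are good for $D$, with $\nu_2-\nu_1\leq8\tau^2$. We study the normalized discriminant
$$G(w)=\prod_{m\neq m'}(1-\lambda_{m'}/\lambda_m),$$
where $m$ and $m'$ run over $(\nu_1,\nu_2]$. We proceed in three steps.

\emph{A domain on which $G$ is not too large.} For $j\leq J$, let $\delta_j=\min(|j-\nu_1|,|j-\nu_2|)$. Call $j$ \emph{special} if one of $l_j$, $j$, $2j-l_j$ lies in $[\nu_1,\nu_2]$. There are $O(\tau^2)$ special $j$, and all of them are at most $J$. Set
$$r_j=\begin{cases}\min\bigl(1+\frac34(1+\delta_j),\ \tau^4\bigr)&\text{if $j$ is special,}\\ 1+\frac34(1+\delta_j)&\text{otherwise,}\end{cases}$$
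and
$$Y=\{w:v(w)\geq\tfrac12,\ d_j(w)\leq r_j\text{ for all }j\leq J\}.$$
Thus $Y$ is a closed disc with finitely many open holes. By Lemma~\ref{break}, both $\nu_1$ and $\nu_2$ are breaks on $Y$. So $G$ is analytic on $Y$, and
\begin{equation}\label{vG}
v(G(w))=\sum_m\theta_m(w)-\sum_{m<m'}\bigl(s_{m'}(w)-s_m(w)\bigr).
\end{equation}
The slopes occurring here lie between the least and the greatest of the increments $y_m-y_{m-1}$, for $\nu_1<m\leq\nu_2$. Consecutive increments differ by $O(\tau^4)$, since only special $j$ enter \eqref{second} in this range. So the second sum in \eqref{vG} is bounded on $Y$ by an integer $K=O(\tau^{10})$. In particular, $K+v(G)\geq0$ on $Y$.

\emph{Passing from the boundary to $D$.} Let $z\in p\Z_p$ be a centre of $D$. For $\frac12\leq t\leq t_0$, let $u(t)$ be $K$ plus the Gauss valuation of $G$ on the circle $v(w-z)=t$. By \eqref{vG}, it is enough to prove that $u(t_0)\leq n$.

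For $t<1$ the slopes are distinct and proportional to $t$, by Lemma~\ref{halo}. So $G\neq0$, $u(1)\leq K$ and $u'(1^-)\leq0$. The function $u$ is non-negative, continuous and piecewise affine. It is concave between consecutive integers, as $Y$ has no holes there.

Put $b_j=r_j-d_j(D)$. Since $\nu_1$ and $\nu_2$ are good, $b_j$ is positive, and
\begin{equation}\label{bj}
\frac1{b_j}\leq\frac4{1+\delta_j}+\begin{cases}2\tau^{-4}&\text{if $j$ is special,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $1\leq t<t_0$ be an integer. The holes on the circle $v(w-z)=t$ are those indexed by $J_t=\{j\leq J:d_j(D)=t\}$. Put $\gamma_t=\sum_{j\in J_t}1/b_j$. We claim that
\begin{equation}\label{jump}
u'(t^+)\leq u'(t^-)+\gamma_tu(t).
\end{equation}
On the affinoid $Y_t=Y\cap\{v(w-z)=t\}$, consider the function
$$\tilde u(w)=K+v(G(w))+u(t)\sum_{j\in J_t}\frac{d_j(w)-t}{b_j}.$$
Up to an additive constant, a positive multiple of $\tilde u$ is the valuation of an analytic function. The Shilov boundary of $Y_t$ consists of the Gauss point of the circle and the boundary points of the holes. At the former, $\tilde u=u(t)$. At the boundary of the $j$-th hole, the $j$-th summand is $1$, while the other summands and $K+v(G)$ are non-negative. By the maximum principle, $\tilde u\geq u(t)$ on $Y_t$.

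Hence $\tilde u$ has non-negative slope from the Gauss point into each residue class of the circle. The slopes of $v(G)$ into these classes therefore add up to at least $-\gamma_tu(t)$. The slopes of $v(G)$ in all directions add up to zero, and the two remaining directions contribute $u'(t^+)$ and $-u'(t^-)$. This proves \eqref{jump}.

For integers $1\leq t\leq t_0$, set $R_t=u(t)+(\tau-t)\max(u'(t^-),0)$. Then $R_1\leq K$. By concavity and \eqref{jump},
$$R_{t+1}\leq u(t)+(\tau-t)\max(u'(t^+),0)\leq(1+\tau\gamma_t)R_t.$$
We conclude that
$$u(t_0)\leq K\prod_{1\leq t<t_0}(1+\tau\gamma_t).$$

\emph{Estimating the product.} By \eqref{bj}, $\sum_{j\leq J}1/b_j=O(\log J)=O(\tau)$. So each factor is $O(\tau^2)$. Let $t_1$ be the least integer with $p^{t_1-1}\geq\tau^3$. The factors with $t<t_1$ have product $\exp(O(\log^2\tau))$.

The product of the remaining factors is at most $\prod(1+\tau/b_j)$, taken over the $j\leq J$ with $d_j(D)\geq t_1$. These $j$ are congruent to each other modulo $p^{t_1-1}$. At most four of them have $\delta_j<\tau^3$, and each of these contributes a factor $O(\tau)$. Over the others, \eqref{bj} gives $\sum1/b_j=O(\tau^{-2})$, so together they contribute $O(1)$.

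Thus $u(t_0)\leq\exp(O(\log^2\tau))$. Since $\tau=O(\log n)$, this is less than $n$ for large $n$.
\end{proof}

\section{Behaviour near the boundary}\label{boundary}

In this section and the next, $f\in\cO^0(\cC_+)$ is fixed. The only property of $f$ used in the estimates is $|f|\leq1$, so the lower bounds imposed on $M$ are independent of $f$.

We first rewrite the denominator of \eqref{ci}. Let $s=s_i(w)>0$. Eigenvalues of slope greater than $s$ do not affect its valuation, and an eigenvalue $\lambda$ of smaller slope contributes $v(\lambda)-s$. We have $\sum_{s_m<s}(s_m-s)=\min_m(y_m-ms)$. At most one ghost slope is zero, since $y_m(w)\geq\min(1,v(w))(\sigma_1+\cdots+\sigma_m)$. So Theorem~\ref{ghost} and \eqref{ci} give, for simple $\lambda_i$,
\begin{equation}\label{master}
v(c_i)\geq\min_m\bigl(v(P_{h,m}(w))-ms\bigr)-\min_m\bigl(y_m(w)-ms\bigr)-s-\theta_i(w).
\end{equation}

\begin{prop}\label{propboundary}
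Let $M$ be sufficiently large, and let $h\in B$ have integral $q$-expansion. There is a constant $C_h$ such that
$$v\bigl(f(x_i)\lambda_i^Mc_i\bigr)\geq(i-C_h)\,v(w)$$
for all $w\in\cW_0$ and all $i$ with $\sigma_i>0$. In particular, Proposition~\ref{key} \emph{(1)} holds.
\end{prop}

\begin{proof}
Let $r=v(w)$, so that $r\leq1$. For any $P=\sum\alpha_uw^u\in\Lambda$, we have $v(\alpha_u)+ur\geq r(v(\alpha_u)+u)$, and hence $v(P(w))\geq r\,v_{D_1}(P)$. Applying Lemma~\ref{numerator} to a scalar multiple of $h$, we get
$$v(P_{h,m}(w))\geq r(\beta_1m^2-Cm-C_h).$$
By Lemma~\ref{growth}, $y_m(w)\leq r(\beta_1m^2+Cm)$. By Lemma~\ref{halo}, $\theta_i(w)=0$ and $s=r\sigma_i$, with $i\leq\sigma_i\leq Ci$.

The first minimum in \eqref{master} is thus at least $r(-\sigma_i^2/4\beta_1-Ci-C_h)$. The second is at most $r(-\sigma_i^2/4\beta_1+Ci)$, as one sees by taking $m$ nearest to $\sigma_i/2\beta_1$. So $v(c_i)\geq-r(Ci+C_h)$, while $v(\lambda_i^M)\geq Mir$. This gives the inequality once $M\geq C+1$.

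Every $\nu$ is a break on $\cW_0$, so the partial sums $\varphi_{h,\nu}$ are analytic there. They converge uniformly on each affinoid $\cW_0\cap\{v(w)\geq r_0\}$, and their limit $\varphi_h$ satisfies $v(\varphi_h(w))\geq-C_hv(w)$.
\end{proof}

\section{Behaviour at the centre}\label{centre}

A large integer $\nu$ is not a break on all of $D_1$, so we cannot use one partial sum on the whole disc. Instead we use different partial sums on different regions, and show that they nearly agree on the overlaps. We keep the notation $n$, $J$, $\tau$ of Section~\ref{val}.

\begin{prop}\label{terms}
Let $M$ and $n$ be sufficiently large, and let $h\in B$ with $\|h\|\leq1$. If $D$ is a disc of depth $t\leq\tau$ and $n<i\leq8pn$, then for generic $w\in D$,
$$v\bigl(f(x_i)\lambda_i^Mc_i\bigr)\geq n.$$
\end{prop}

\begin{proof}
Write $\beta=\beta_t$ and $s=s_i(w)$. Since $p^t=O(n)$, Lemma~\ref{growth} gives $y_m(w)=\beta m^2+O(m+n)$. The same estimate then holds for the convex hull $s_1+\cdots+s_m$. As
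$$\frac{s_1+\cdots+s_i}i\leq s\leq\frac{s_1+\cdots+s_{2i}}i$$
and $\beta>2$, we get $2n\leq s\leq Cn$.

By Lemma~\ref{numerator}, the first minimum in \eqref{master} is at least
$$-\frac{(s+C)^2}{4\beta}-t=-\frac{s^2}{4\beta}-O(n).$$
Taking $m$ nearest to $s/2\beta$ shows that the second minimum is at most $-s^2/4\beta+O(n)$. By Lemma~\ref{separation}, $\theta_i(w)\leq n$. Hence $v(c_i)\geq-Cn$, while $v(\lambda_i^M)\geq2Mn$.
\end{proof}

We now fix $M$ large enough for Propositions~\ref{propboundary} and \ref{terms}.

\begin{prop}\label{propcentre}
Proposition~\ref{key} \emph{(2)} holds.
\end{prop}

\begin{proof}
We first show that $\varphi_h$ extends analytically to $\cW$, with the stated values. By linearity we may assume, while constructing the extension, that $\|h\|\leq1$.

\emph{A covering of $D_1$.} For each disc $D$ of depth $\tau$, let
$$X_D=\{w\in D_1:d_j(w)\leq d_j(D)\text{ for all $j$ with }z_j\notin D\}.$$
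This is an affinoid containing $D$. It is obtained from $D_1$ by removing $p-1$ residue classes from each disc of depth less than $\tau$ which contains $D$. The $X_D$ cover $D_1$. Indeed, given $w\in D_1$, choose $z\in p\Z_p$ closest to $w$. Then $v(w-z_j)\leq v(z-z_j)$ for all $j$, so $w\in X_D$ for the disc $D$ containing $z$.

\emph{A break on $X_D$.} We choose $\nu_D\in[n,8pn]$ which is good for $D$ and satisfies
\begin{equation}\label{avoid}
\mu_{\nu_D}(j)=0\qquad\text{whenever }z_j\in D.
\end{equation}
This condition is automatic for $j>J$. Since $p^{\tau-1}>J$, the disc $D$ contains at most one $z_j$ with $j\leq J$. If there is none, or if $l_j\geq2n$ for this $j$, we take $\nu_D\in[n,2n]$. Otherwise $2j-l_j<4pn$ by \eqref{lj}, and we take $\nu_D\in[4pn,8pn]$. In either case Lemma~\ref{good} provides a good integer.

We claim that $\nu_D$ is a break at every $w\in X_D$. If $w\notin D$, then $d_j(w)\leq d_j(D)$ for all $j$, and the claim holds because $\nu_D$ is good. For the same reason it holds at a generic point $w'$ of $D$. For any $w\in D$ we have $y_m(w)\geq y_m(w')$ for all $m$, with equality at $m=\nu_D$ by \eqref{avoid}. So the claim holds at $w$ too.

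\emph{Gluing.} By \eqref{partial}, $\varphi_{h,\nu_D}$ is analytic on $X_D$. Let $D\neq D'$ have depth $\tau$. The Shilov boundary of $X_D\cap X_{D'}$ consists of the Gauss points of the discs of integral depth which contain both $D$ and $D'$. At a generic point of such a disc, $\varphi_{h,\nu_D}-\varphi_{h,\nu_{D'}}$ is, up to sign, a sum of terms covered by Proposition~\ref{terms}. Hence
$$v(\varphi_{h,\nu_D}-\varphi_{h,\nu_{D'}})\geq n\qquad\text{on }X_D\cap X_{D'}.$$
Applying Theorem~\ref{H1} to this cocycle, we obtain $\psi_n\in\cO(D_1)$ such that
\begin{equation}\label{approx}
v(\psi_n-\varphi_{h,\nu_D})>n-1\qquad\text{on }X_D,\text{ for all }D.
\end{equation}

Each $X_D$ contains $D_1\cap\cW_0$. By \eqref{approx} and Proposition~\ref{propboundary}, $\psi_n\to\varphi_h$ uniformly on this set as $n\to\infty$. The supremum norm on $D_1\cap\cW_0$ is the Gauss norm of $D_1$. So $\psi_n$ converges in $\cO(D_1)$, and its limit extends $\varphi_h$ to all of $\cW$.

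\emph{Values in integer weights.} Suppose that $\E h$ specializes to $g_x$ in weight $k$. Then $\varphi_{h,\nu}(w_k)=f(x)U(x)^M$ for every large break $\nu$ at $w_k$. By \eqref{approx}, applied to a scalar multiple of $h$, we get $\varphi_h(w_k)=f(x)U(x)^M$.

\emph{Integrality.} Let $h$ have integral $q$-expansion, and write $\varphi_h=\sum\alpha_uw^u$. The $\alpha_u$ lie in $L$, since the partial sums on $\cW_0$ are defined over $L$. Proposition~\ref{propboundary} gives $v(\alpha_u)+ur\geq-C_hr$ for all rational $0<r<1$. Letting $r\to0$, we find that $\varphi_h\in\Lambda$.
\end{proof}

\section{Behaviour at infinite slope}\label{infinite}

It remains to study divisibility by $U$. The argument with $p$-depleted forms below is of a familiar kind; compare the description of full Hecke algebras modulo $p$ in \cite{De17}.

\begin{prop}\label{propinfinite}
Proposition~\ref{key} \emph{(3)} holds.
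\end{prop}

\begin{proof}
Suppose that $t=U\alpha$ on $\cC_+$, with $\alpha\in A$. Let $g\in S_k(\Gamma_0(N),\cO_L)_\rb$, and let $g^{[p]}=\sum_{p\nmid i}a_i(g)q^i$. This is a $p$-adic cusp form of weight $k$ which is killed by $U$.

Fix $m\geq1$. Truncate the Katz expansion of $g^{[p]}$, multiply by a large power of $H^{p^m}$, and apply $e$. This gives a form $g'\in S_{k'}(\Gamma_0(N),\cO_L)_\rb$ with
$$k'\equiv k\bmod(p-1)p^m\qquad\text{and}\qquad g'\equiv g^{[p]}\bmod p^m.$$
In particular $Ug'\equiv0\bmod p^m$.

Regard $g'$ as a $p$-old form of level $Np$, and let $e^{\rm ord}=\lim U^{i!}$. The non-ordinary part of the $p$-old space has finite slope, so it is a module over $\cO(\cC_+)$. Both $t$ and $\alpha$ are limits of integral Hecke operators, and so preserve congruences of $q$-expansions. Hence
$$tg'=t\,e^{\rm ord}g'+\alpha\,(1-e^{\rm ord})Ug'\equiv0\bmod p^m.$$
Since $t$ is a limit of prime-to-$p$ Hecke operators, $a_1(tg)\equiv a_1(tg')\equiv0\bmod p^m$. As $m$ is arbitrary, $a_1(tg)=0$. Replacing $g$ by $T_ig$ gives $a_i(tg)=0$ for all $i$. Thus $t=0$.
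\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Injectivity.} Suppose that $\sum t_iU^i=0$ on $\cC_+$, with $t_i\in\T$. Then $t_0=0$ by Proposition~\ref{propinfinite}. Since $U$ is invertible on $\cC_+$, we may divide by it and repeat. So $\T[[X]]\simeq A$. In particular, $A/UA\simeq\T$ is reduced, as $\T$ embeds in $\cO(\cC_+)$.

\emph{We have $U^Mf\in A$ for every $f\in\cO^0(\cC_+)$.} Let $h_1,h_2,\dots$ be a Katz basis of $B$. The series $\E h_i\in\Lambda[[q]]$ are linearly independent modulo the maximal ideal of $\Lambda$. So for each $m$, the matrix of coefficients of $\E h_1,\dots,\E h_m$ has an invertible $m\times m$ minor. Since $\varphi_{h_i}\in\Lambda$, there is a $\Lambda$-linear combination $t^{(m)}$ of the operators $T_n$ such that
$$a_1(t^{(m)}\E h_i)=\varphi_{h_i}\qquad\text{for }i\leq m.$$

Let $x\in\cC_+$ be a classical point of weight $k\geq\kappa$ in our class. By Lemma~\ref{eis}, $g_x=\E_kh$ with $h=\sum\alpha_ih_i\in B$, after a finite extension of scalars. By Proposition~\ref{key}, the linear map $h\mapsto\varphi_h(w_k)$ is bounded on $B$. Since $\alpha_i\to0$ and all the $a_1(t^{(m)}\E h_i)$ lie in $\Lambda$, we get
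$$t^{(m)}(x)=\sum_i\alpha_i\,a_1(t^{(m)}\E h_i)(w_k)\ \longrightarrow\ \sum_i\alpha_i\,\varphi_{h_i}(w_k)=\varphi_h(w_k)=f(x)U(x)^M.$$
As $A$ is compact, a subsequence of the $t^{(m)}$ converges in $A$. Its limit agrees with $U^Mf$ on a Zariski dense subset of the reduced curve $\cC_+$. So $U^Mf\in A$.

\emph{Removing $U^M$.} Suppose that $f\notin A$. By the previous step, $f=\alpha/U^m$ for some $m\geq1$ and some $\alpha\in A\setminus UA$. The same step, applied to $f^{M+1}$, gives $U^Mf^{M+1}\in A$. Since $m(M+1)>M$, it follows that $\alpha^{M+1}\in UA$. This is impossible, because $A/UA$ is reduced.

Thus $\T[[X]]\to\cO^0(\cC_+)$ is a continuous bijection between compact Hausdorff rings, and hence a topological isomorphism.
\end{proof}

\begin{thebibliography}{LTXZ2}

\bibitem[Am64]{Am64} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964).

\bibitem[AB]{AB} K. Ardakov and L. Berger, \emph{Bounded functions on the character variety}, arXiv:2301.13650.

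\bibitem[BR10]{BR10} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. \textbf{159}, Amer. Math. Soc., 2010.

\bibitem[Ba82]{Ba82} W. Bartenwerfer, \emph{Die strengen metrischen Kohomologiegruppen des Einheitspolyzylinders verschwinden}, Indag. Math. \textbf{44} (1982).

\bibitem[BC09]{BC09} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[BP19]{BP19} J. Bergdall and R. Pollack, \emph{Slopes of modular forms and the ghost conjecture, II}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[BSS26]{BSS26} L. Berger, J. Sprang and R. Steingart, \emph{Bounded functions on the character variety for quadratic extensions of $\Q_p$}, arXiv:2611.21796.

\bibitem[Bu07]{Bu07} K. Buzzard, \emph{Eigenvarieties}, in: $L$-functions and Galois representations, Cambridge Univ. Press, 2007.

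\bibitem[Co97]{Co97} R. Coleman, \emph{$p$-adic Banach spaces and families of modular forms}, Invent. Math. \textbf{127} (1997).

\bibitem[CM98]{CM98} R. Coleman and B. Mazur, \emph{The eigencurve}, in: Galois representations in arithmetic algebraic geometry, Cambridge Univ. Press, 1998.

\bibitem[De17]{De17} S. Deo, \emph{Structure of Hecke algebras of modular forms modulo $p$}, Algebra Number Theory \textbf{11} (2017).

\bibitem[DL16]{DL16} H. Diao and R. Liu, \emph{The eigencurve is proper}, Duke Math. J. \textbf{165} (2016).

\bibitem[GM95]{GM95} F. Gouv\^ea and B. Mazur, \emph{Searching for $p$-adic eigenfunctions}, Math. Res. Lett. \textbf{2} (1995).

\bibitem[GM98]{GM98} F. Gouv\^ea and B. Mazur, \emph{On the density of modular representations}, in: Computational perspectives on number theory, Amer. Math. Soc., 1998.

\bibitem[Gr90]{Gr90} B. Gross, \emph{A tameness criterion for Galois representations associated to modular forms (mod $p$)}, Duke Math. J. \textbf{61} (1990).

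\bibitem[Ka73]{Ka73} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, 1973.

\bibitem[LTXZ1]{LTXZ1} R. Liu, N. X. Truong, L. Xiao and B. Zhao, \emph{A local analogue of the ghost conjecture of Bergdall--Pollack}, arXiv:2206.15372.

\bibitem[LTXZ2]{LTXZ2} R. Liu, N. X. Truong, L. Xiao and B. Zhao, \emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\bibitem[LWX17]{LWX17} R. Liu, D. Wan and L. Xiao, \emph{The eigencurve over the boundary of weight space}, Duke Math. J. \textbf{166} (2017).

\bibitem[Lo07]{Lo07} D. Loeffler, \emph{Spectral expansions of overconvergent modular functions}, Int. Math. Res. Not. (2007).

\bibitem[vdP82]{vdP82} M. van der Put, \emph{Cohomology on affinoid spaces}, Compositio Math. \textbf{45} (1982), 165--198.

\bibitem[Se62]{Se62} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962).

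\bibitem[Wa98]{Wa98} D. Wan, \emph{Dimension variation of classical and $p$-adic modular forms}, Invent. Math. \textbf{133} (1998).

\bibitem[Wa26]{Wa26} L. Wang, \emph{The local and global ghost theorems in the non-generic case}, arXiv:2609.16714.

\bibitem[We04]{We04} T. Weston, \emph{Unobstructed modular deformation problems}, Amer. J. Math. \textbf{126} (2004).

\end{thebibliography}

\end{document}
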